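\documentclass[12pt]{amsart}
\usepackage{a4,amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\HH}{{\mathbb H}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\vol}{vol}

\begin{document}

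\title[Representation equivalent non-uniform lattices]{Commensurability of representation equivalent non-uniform lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhagwat, Pisolkar and Rajan showed that the representation $L^2(\Gamma\backslash G)$ attached to a uniform $S$-arithmetic lattice determines its field of definition and, outside the types $A_n$, $D_{2n+1}$ and $E_6$, its commensurability class.

We prove the same for non-uniform lattices. In higher rank no further hypothesis is needed. In rank one we assume that the non-uniform lattices are congruence subgroups. The main step is to show that the scattering term of the trace formula is too small to imitate the closed geodesics.
\end{abstract}

\maketitle

\section{Introduction}

A basic question of spectral geometry is how much of a Riemannian manifold can be read from its spectrum. The examples of Vign\'eras and Sunada show that the isometry class of a locally symmetric space cannot. Their examples come in commensurable pairs, so one asks for the commensurability class instead.

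Reid \cite{Re} showed that the spectrum of a compact arithmetic hyperbolic surface determines this class, and dimension three was settled in \cite{CHLR}. Prasad and Rapinchuk \cite{PR1} treated all absolutely simple groups, assuming Schanuel's conjecture in higher rank. Bhagwat, Pisolkar and Rajan \cite{BPR} replaced the Laplace spectrum by the representation $L^2(\Gamma\backslash G)$, and obtained an unconditional theorem for $S$-arithmetic lattices in anisotropic groups.

These spectral results all concern compact quotients, where the trace formula converts the spectrum into a list of conjugacy classes. For a non-uniform lattice the trace formula also contains logarithmic derivatives of scattering operators. An isomorphism of unitary representations need not respect these operators, so the conversion breaks down.

In this note we remove the compactness assumption from the theorem of \cite{BPR}. The continuous spectrum reduces the problem to groups of rational rank one. There we either annihilate the scattering term by a choice of test function, or prove that it is small.

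\section{Representation equivalence of lattices}

Two lattices $\Gamma_1,\Gamma_2$ in a locally compact group $G$, uniform or not, are \emph{representation equivalent} if the unitary representations $L^2(\Gamma_1\backslash G)$ and $L^2(\Gamma_2\backslash G)$ are isomorphic.

\subsection{Arithmetic lattices}
We consider data $(K,\sG,S,\Gamma)$ of the following kind.
\begin{description}
\item[H1] $\sG$ is a connected, absolutely almost simple group over a number field $K$.
\item[H2] $S$ is a finite set of places which includes every archimedean place where $\sG$ is isotropic.
\item[H3] The group $\sG_S=\prod_{v\in S}\sG(K_v)$ is non-compact, and $\Gamma\subset\sG(K)$ is an $S$-arithmetic subgroup.
\item[H4] If $\sG$ is $K$-isotropic and $\sum_{v\in S}\rk_{K_v}\sG=1$, then $\Gamma$ is a congruence subgroup.
\end{description}
Here a \emph{congruence subgroup} is one containing the image of a principal congruence subgroup of the simply connected cover. Conditions H1--H3 are the standing assumptions of \cite{BPR}. Condition H4 is empty except for non-uniform lattices in Lie groups of real rank one.

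As in \cite{BPR}, the lattices $\Gamma_i\subset\sG_{i,S_i}$ are \emph{topologically representation equivalent} if $\phi(\Gamma_1)$ and $\Gamma_2$ are representation equivalent for some topological isomorphism $\phi:\sG_{1,S_1}\to\sG_{2,S_2}$. They are \emph{commensurable} if their images in the adjoint groups become commensurable under an isomorphism of those groups lying over an isomorphism $K_1\to K_2$.

\subsection{Main Theorem}

\begin{thm}\label{main}
Let $(K_i,\sG_i,S_i,\Gamma_i)$, $i=1,2$, satisfy {\bf H1--H4}. Suppose that $\Gamma_1$ and $\Gamma_2$ are topologically representation equivalent. Then:
\begin{enumerate}
\item $\sG_1$ and $\sG_2$ have the same geometric type.
\item The fields $K_1$ and $K_2$ can be identified with one field $K$, in such a way that $S_1$ and $S_2$ have the same isotropic places.
\item Under this identification, $\sG_1$ and $\sG_2$ have the same rank over $K$ and over every completion of $K$.
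\item If the type is not $A_n$, $D_{2n+1}$ $(n>1)$ or $E_6$, then $\Gamma_1$ and $\Gamma_2$ are commensurable.
\item For given $\Gamma_1$, the possible $\Gamma_2$ fall into finitely many commensurability classes.
\end{enumerate}
\end{thm}

When both groups are anisotropic this is \cite[Theorems 2.6 and 5.4]{BPR}. We prove the remaining case. Together with the arithmeticity theorem of Margulis it gives:

\begin{cor}
Let $G$ be a connected adjoint semisimple Lie group of real rank at least two, with no compact factor and no factor of type $A_n$, $D_{2n+1}$ $(n>1)$ or $E_6$. Any two representation equivalent irreducible lattices in $G$ are commensurable up to an automorphism of $G$.
\end{cor}

\begin{rmk}
The results of \cite{PR1} on weak commensurability apply to non-uniform lattices. It is the passage from the spectrum to closed geodesics that requires compactness there. For cusped hyperbolic manifolds, the relation between lengths and scattering poles is studied by Kelmer \cite{Ke}.

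Our estimate for scattering operators is a form, for one fixed representation, of the property (TWN+) of Finis and Lapid \cite{FL}. They establish it for inner forms of $GL_n$ and for quasi-split classical groups by means of functoriality, and for $G_2$. Reznikov \cite{Rez} studied the scattering determinants of congruence groups of rank one through $L$-functions. We need groups that are not quasi-split, and also a covering group, and our argument does not transfer them to $GL_n$.
\end{rmk}

\begin{rmk}
Several ideas are borrowed. Generic tori come from \cite{PR1,PR2}. Annihilating Eisenstein series through their central characters goes back to \cite{LV}, and the use of a cusp form at a finite place to Deligne and Kazhdan. The test functions of \S\ref{sec:d} are modelled on Deitmar's \cite{De}, and the count of closed orbits there is the mixing argument of Margulis. Excluding a pole because its residue would be a non-unitary square integrable form is an idea used by Kim \cite{Ki}.
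\end{rmk}

\section{Generic elements and local indices}

Until \S\ref{sec:proof} we work over $\Q$. Fix embeddings of $\overline\Q\subset\C$ into every $\overline\Q_p$. Let $\bG$ be an adjoint semisimple $\Q$-group with absolute rank $\ell$, Weyl group $W$ and Dynkin diagram $\Delta$. Put $G=\bG(\R)^\circ$. The Galois group acts on $\Delta$ by the $*$-action, and we write $\Delta_p(\bG)$ for the set of distinguished vertices over $\Q_p$; see \cite{T}.

\begin{defn}
An \emph{equivalent pair} consists of two such groups $\bG_1,\bG_2$, identified over $\R$, and finite non-empty families $\sF_i$ of arithmetic subgroups of $\bG_i(\Q)\cap G$, such that the representations $L^2(\sF_i)=\bigoplus_{\Gamma\in\sF_i}L^2(\Gamma\backslash G)$ are isomorphic.

The two groups share the diagram $\Delta$. They have \emph{the same local indices} if their $*$-actions coincide and $\Delta_p(\bG_1)=\Delta_p(\bG_2)$ for all $p$.
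\end{defn}

Call $y\in\bG(\C)$ \emph{integral} if the characteristic polynomial of $\Ad y$ has integer coefficients. Elements of arithmetic groups are integral. Say that $y$ has \emph{full rank} if the eigenvalues of $\Ad y$ generate a group of rank $\ell$. The centralizer of $y$ is then a maximal torus, whose characters are determined by their values at $y$. An integral element of $\bG(\Q)$ lying in a proper $\Q$-parabolic subgroup does not have full rank, since its determinant on the nilradical is $\pm1$.

A maximal $\Q$-torus is \emph{generic over} a number field $F$ if the image of $\Gal(\overline\Q/F)$ in the automorphism group of its root system contains $W$. When $F=\Q$ we just say generic.

\begin{lemma}\label{generic}
Suppose that $F$ is given, together with maximal tori of $\bG$ over finitely many completions of $\Q$. One can prescribe tori at finitely many further primes so that every maximal $\Q$-torus locally conjugate to all the prescribed ones is generic over $F$. Such tori exist.

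If $T$ is generic, an element of $T(\Q)$ having infinite order in each $\Q$-simple factor of $\bG$ has full rank. If each factor of $T$ is $\R$-isotropic, every arithmetic subgroup contains such an element.
\end{lemma}

\begin{proof}
Let $F'\supset F$ be a Galois number field splitting $\bG$. For each conjugacy class of $W$ take a new prime that splits completely in $F'$, and an unramified torus there with Frobenius in that class. The image of $\Gal(\overline\Q/F')$ is then a subgroup of $W$ meeting every class, so it equals $W$. Existence follows by weak approximation of regular elements in the Lie algebra.

The rational character spaces of the factors of a generic torus are irreducible, non-trivial and pairwise non-isomorphic Galois modules. Hence $T$ is anisotropic and its $\Q$-subtori are products of factors. This proves the second assertion, and the last follows from Dirichlet's unit theorem for tori.
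\end{proof}

\begin{lemma}\label{match}
Let $\bG_1,\bG_2$ be identified over $\R$. Suppose that $\gamma_1\in\bG_1(\Q)$ has full rank and is conjugate over $\C$ to $\gamma_2\in\bG_2(\Q)$. Then the two $*$-actions coincide. If the centralizer of $\gamma_1$ contains a maximal split torus of a $\Q_p$-simple factor of $\bG_1$, then the vertices of this factor that lie in $\Delta_p(\bG_1)$ also lie in $\Delta_p(\bG_2)$.
\end{lemma}

\begin{proof}
Conjugation gives an isomorphism of the centralizers which matches the roots and induces the identity of $\Delta$. It is Galois equivariant, because characters are determined by their values at $\gamma_i$. The $*$-action is the Galois action on the roots taken modulo $W$. A vertex is distinguished at $p$ exactly when it is non-trivial on the dominant conjugate of some cocharacter defined over $\Q_p$. Both assertions follow.
\end{proof}

\begin{lemma}\label{aniso}
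Let $(\bG_1,\bG_2)$ be an equivalent pair of anisotropic groups. If no $\Q$-simple factor of $\bG_1$ is compact over $\R$, the groups have the same local indices.
\end{lemma}

\begin{proof}
By the trace formula for compact quotients, the two families meet the same conjugacy classes of $G$. This is \cite[Theorem 3.2]{BPR}, whose proof applies unchanged to families. Apply Lemmas \ref{generic} and \ref{match} to a generic torus that is maximally split over $\R$ and over $\Q_p$. We find that the $*$-actions coincide and that $\Delta_p(\bG_1)\subset\Delta_p(\bG_2)$. The first fact shows that $\bG_2$ also satisfies the hypothesis, and the opposite inclusion follows.
\end{proof}

\section{The continuous spectrum}

Let $\sF$ be a finite family of arithmetic subgroups in $G$, and let $\fa_0$ be the real Lie algebra of a maximal $\Q$-split torus. Write a standard rational parabolic subgroup of $G$ as $P=M_PA_PN_P$, with $\fa_P\subset\fa_0$. For $\Gamma\in\sF$, each $\Gamma$-class of rational conjugates $xPx^{-1}$ gives an arithmetic lattice in $M_P$, the projection of $x^{-1}\Gamma x\cap P$. We call these the \emph{boundary lattices}. Let $V_P$ be the direct sum of their $L^2$-spaces and $V_P^{d}$ its discrete part.

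The spectral decomposition of Langlands \cite{La} states that
\begin{equation}\label{langlands}
L^2(\sF)\cong\bigoplus_P\int^\oplus_{\fa_P^*/W_P}\Ind_P^G(V_P^{d}\otimes e^{i\lambda})\,d\lambda .
\end{equation}
Here $P$ runs over any set of representatives of the associate classes, and $W_P$ is the rational Weyl group of $\fa_P$. For $\sigma\in\widehat M_P$ put $\pi_{\sigma,\lambda}=\Ind_P^G(\sigma\otimes e^{i\lambda})$.

\begin{prop}\label{boundary}
Let $(\bG_1,\bG_2)$ be an equivalent pair. After changing the identification by an element of $G$, the two groups have the same $\fa_0$, and hence the same standard parabolic subgroups. For each of these, the two representations $V_P$ are isomorphic.
\end{prop}

\begin{proof}
We use the reduction to real infinitesimal character \cite[Theorem 16.10]{Kn}. It says that unitary induction gives a bijection between $\widehat G$ and the conjugacy classes of pairs $(\nu,\sigma_0)$, where $\nu$ is a hyperbolic element of $\mathfrak g^*\cong\mathfrak g$ and $\sigma_0$ is an irreducible unitary representation of its centralizer with real infinitesimal character. The same holds for $M_P$.

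Let $\sigma$ correspond to $(\nu,\sigma_0)$, so that $\nu\perp\fa_P$. For $\lambda$ outside finitely many hyperplanes, the centralizer of $\nu+\lambda$ lies in $M_PA_P$. Then $\pi_{\sigma,\lambda}$ is irreducible and corresponds to $(\nu+\lambda,\sigma_0)$.

Suppose that $\int^\oplus\pi_{\sigma,\lambda}\,d\lambda$ is not disjoint from the like integral for $(P',\sigma')$, where $P'$ may belong to either group. Conjugate all parameters into one maximal $\R$-split subspace, where conjugacy is governed by a finite group. Then a single $y\in G$ matches the parameters on sets of positive measure on both sides. It follows that $y\fa_P=\fa_{P'}$, $y\nu=\nu'$ and $y\sigma\cong\sigma'$. Taking $P$ minimal for either group and comparing dimensions, we see that the two spaces $\fa_0$ are conjugate. So we may assume that they are equal.

If $y\fa_P\subset\fa_0$, then $y$ agrees on $\fa_P$ with an element of the rational Weyl group. Indeed, for $X\in\fa_P$, this group moves both $X$ and $yX$ into the closed positive chamber, and there $G$-conjugate elements are equal. Consequently, for almost all $\lambda$ in a fundamental domain of $W_P$, the multiplicity of $\pi_{\sigma,\lambda}$ in \eqref{langlands} is that of $\sigma$ in $V_P^d$. By uniqueness of the direct integral decomposition, the two representations $V_P^d$ are isomorphic.

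Finally, apply \eqref{langlands} to the boundary lattices in $M_P$. It expresses $V_P$ in terms of the $V_Q^d$ with $Q\subset P$.
\end{proof}

Let $\bM'$ be a quotient of the adjoint group of $M_P$ that is rational for both groups. Take the vectors of $V_P$ fixed by the kernel of $M_P\to\bM'(\R)$, and restrict to the identity component. This shows that the two rational structures on $\bM'$ again form an equivalent pair.

\section{Scattering operators}

In this section and the next, $\bG$ is $\Q$-simple of $\Q$-rank one. Let $P=MAN$ be its proper standard parabolic subgroup and $w_0$ the non-trivial element of $W_P$. The space $V=V_P$ is a sum of isotypic parts $V(\sigma)$ of finite multiplicity. Realize the representations $I_s=\Ind_P^G(V\otimes e^s)$ on one space, and call a vector \emph{finite} if it is finite under a fixed maximal compact subgroup. The constant terms of Eisenstein series define the scattering operator $c(s):I_s\to I_{-s}$, which is unitary on the imaginary axis.

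\begin{defn}
A lattice is \emph{tame} if, for every $\sigma$ and every finite vector $\varphi\in\Ind V(\sigma)$,
\begin{equation}\label{tame}
\int_Y^{Y+1}\|c'(i\lambda)\varphi\|\,d\lambda\ll_\varphi\log(2+|Y|)\qquad(Y\in\R).
\end{equation}
\end{defn}

\subsection{Normalizing factors}
Call a multiset in $\C$ \emph{sparse} if it has $O(\log(2+|Y|))$ points with $|\Im s-Y|\le2$. Call a function \emph{elementary} if it is a finite product of non-zero rational functions, each in $s$ or in some $e^{as}$ with $a$ real. The zeros and poles of an elementary function are sparse.

Consider the adelic points of a reductive group of semisimple $\Q$-rank one, or a finite central cover of them that splits over the rational points. Let $\pi$ be an irreducible automorphic representation of the minimal Levi subgroup, trivial on the positive split centre. We use the following facts about its intertwining operator $c(s)$ on finite vectors; see \cite[Chapters II and IV]{MW}, \cite[Theorem 2.1]{A2} and, for covers, \cite[\S3]{Li}.
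\begin{itemize}
\item In $\Re s\ge0$ it has finitely many poles, all real and simple. Away from them it is $O(e^{C\Re s})$.
\item One has $c(s)=n(s)\bigotimes_vR_v(s)$. The $R_v$ are unitary on the imaginary axis, their non-zero coefficients are elementary, and almost all of them fix the spherical vector.
\item The scalar $n(s)$ is meromorphic, and $n(s)\overline{n(-\bar s)}=1$. For large $\Re s$ it is an absolutely convergent Euler product, with elementary factors at the primes and a quotient of gamma functions at infinity. In particular, by Stirling's formula, $|n(x+iY)|\gg(2+|Y|)^{-C}$ for a fixed large $x$.
\end{itemize}

\begin{lemma}\label{jensen}
{\rm(i)} For each $\epsilon>0$, the zeros of $n$ in $\epsilon\le\Re s\le1/\epsilon$ are sparse.

{\rm(ii)} If the poles of $n$ in some strip $-\epsilon<\Re s<0$ are sparse, then \eqref{tame} holds for the finite vectors induced from $\pi$.
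\end{lemma}

\begin{proof}
The function $n$ is a coefficient of $c$ divided by an elementary function. Multiply it by $e^{-Cs}$ and by finitely many factors
\[
\frac{s-b}{s+\bar b}\quad(\Re b>0),\qquad \frac{e^{-as}-b}{1-\bar be^{-as}}\quad(a>0,\ 0<|b|<1).
\]
These factors have bounded logarithmic derivative on the imaginary axis. They can be chosen so that the product $\Phi$ is holomorphic and of polynomial growth in $\Re s\ge0$. Since $|\Phi|=1$ on the axis, the Phragm\'en--Lindel\"of principle gives $|\Phi|\le1$. So $\Phi$ is an exponential times the Blaschke product of its zeros $\rho$. Hence
\begin{gather*}
|\Phi'(i\lambda)|=O(1)+\sum_\rho\frac{2\Re\rho}{|i\lambda-\rho|^2},\\
\sum_\rho\frac{2x\Re\rho}{|x+iY+\bar\rho|^2}\le-\log|\Phi(x+iY)|\ll\log(2+|Y|).
\end{gather*}
The second line gives (i). For $\lambda\in[Y,Y+1]$ it also bounds the contribution to the first line of all zeros outside the box $\Re\rho<\epsilon$, $|\Im\rho-Y|<2$. Under the hypothesis of (ii), the functional equation shows that the box contains $O(\log(2+|Y|))$ zeros. Each of them contributes at most $2\pi$ to the integral over $\lambda$. Finally, the derivatives of the $R_v$ on a given finite vector are bounded on the axis.
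\end{proof}

\subsection{Classical groups}
We call $\bG$ \emph{classical} if it is the adjoint group of a form $h=\mathsf H\perp h_0$ over $D$, with $\mathsf H$ a hyperbolic plane and $h_0$ anisotropic, of one of the following kinds: quadratic over $D=\Q$; hermitian over an imaginary quadratic field; hermitian or skew-hermitian over a quaternion division algebra with centre $\Q$. The groups $R_{k/\Q}PGL_2$ with $k$ imaginary quadratic are included, through quaternary quadratic forms.

\begin{prop}\label{cong}
Congruence subgroups of classical groups are tame.
\end{prop}

\begin{proof}
Let $\bU(h)$ be the unitary group of $h$, or the even Clifford group $GSpin(h)$ in the orthogonal cases. Its derived group is simply connected, and the quotient torus has finitely many units. So a congruence quotient of $G$ is covered by a component of an adelic quotient of $\bU(h)$ modulo its connected real centre. It therefore suffices to verify the hypothesis of Lemma \ref{jensen}(ii) for the factor $n(s)$ of each representation $\tau\otimes\pi_0$ of the Levi subgroup $GL_1(D)\times\bU(h_0)$. For Clifford groups, this product decomposition and those below come from Galois invariant decompositions of the root datum; cf.\ \cite[\S2]{AS}.

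Consider the rank two group $\bU^+=\bU(\mathsf H\perp h)$. Its minimal Levi subgroup is $GL_1(D)^2\times\bU(h_0)$, and its two simple roots $\alpha,\beta$ correspond to the Levi subgroups $GL_1(D)\times\bU(h)$ and $GL_2(D)\times\bU(h_0)$. On exponents $(s_1,s_2)$, the reflection in $\alpha$ changes the sign of $s_2$, and the reflection in $\beta$ interchanges $s_1$ and $s_2$. The reflection in $\alpha$ acts on $\bU(h_0)$ by an automorphism. Choose $\pi_1$ so that this automorphism takes it to $\pi_0$, and form the Eisenstein series $E(\varphi,s_1,s_2)$ from $\tau\otimes\tau\otimes\pi_1$.

The unramified part of the operator $c_\beta(z)$, where $z=s_1-s_2$, is a quotient of partial $L$-functions
\[
L(z,\tau\times\tilde\tau)/L(z+1,\tau\times\tilde\tau).
\]
If $D$ is a quaternion algebra and $\dim\tau=1$, this has a pole at $z_0=2$. Otherwise it has a pole at $z_0=1$; for quaternion algebras this follows from the Jacquet--Langlands correspondence and Rankin--Selberg theory. An unnormalized local intertwining operator does not vanish at any point. Hence $c_\beta(z)\varphi$ has a non-zero residue $\psi$ at $z_0$ for some pure tensor $\varphi$, and $\psi$ is again a pure tensor.

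Let $E^*(s)$ be the residue of $E$ along the line $(s_1,s_2)=(s+z_0,s)$. Its constant term along the minimal parabolic subgroup is the sum of
\[
\psi,\qquad c_\alpha(s+z_0)\psi,\qquad c_\beta(2s+z_0)c_\alpha(s+z_0)\psi
\]
and
\begin{equation}\label{fourth}
c_\alpha(s)\,c_\beta(2s+z_0)\,c_\alpha(s+z_0)\psi ,
\end{equation}
each with its own exponent. The exponent of \eqref{fourth} is $(-s-z_0,-s)$. All other cuspidal components of $E^*$ vanish.

Let $s_0$ be non-real, with $-z_0/4<\Re s_0<0$. The first three terms are holomorphic at $s_0$, since the arguments of the operators are non-real and have positive real part. Suppose that \eqref{fourth} has a pole there. Then so does $E^*$. Its leading Laurent coefficient is a non-zero automorphic form whose only cuspidal exponent is $(-s_0-z_0,-s_0)$. Both $s_0+z_0$ and $2s_0+z_0$ have positive real part, so this form is square integrable by the criterion of Langlands \cite[I.4.11]{MW}. Its Casimir eigenvalue must therefore be real. But up to real constants the eigenvalue is $(s_0+z_0)^2+s_0^2$, with imaginary part $2\Im s_0\,(2\Re s_0+z_0)\ne0$. Hence \eqref{fourth} is holomorphic at $s_0$.

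By the choice of $\pi_1$, the operator $c_\alpha(s)$ in \eqref{fourth} is the one attached to $\tau\otimes\pi_0$. So a non-zero coefficient of \eqref{fourth} against a pure tensor has the form
\[
n(s)\,n_2(2s+z_0)\,n_1(s+z_0)\,r(s),
\]
where $n_1,n_2$ are normalizing factors and $r$ is elementary. Every non-real pole of $n$ in our strip must be cancelled, with its multiplicity, by zeros of the other three factors. These zeros are sparse by Lemma \ref{jensen}(i).
\end{proof}

\subsection{Covering groups}
The next result is needed only for non-congruence lattices of higher rank. For a simply connected, absolutely almost simple group over $K$, the metaplectic kernel $\mathrm M(S)$ classifies the central extensions by the circle of the group of adeles away from $S$ that split over the rational points. By \cite[Theorem 3]{PR3}, $\mathrm M(\emptyset)$ is dual to the group of roots of unity of $K$. Moreover $\mathrm M(S)$ is trivial if $S$ contains a finite isotropic place, or a real place where the group is not topologically simply connected.

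\begin{prop}\label{cover}
Suppose that the simply connected cover $\widetilde\bG$ of $\bG$ is $R_{k/\Q}SL_2$ with $k$ imaginary quadratic, or $Spin(h)$ for a rational quadratic form in at least five variables. Let $J$ be a compact open subgroup of a finite central extension of $\widetilde\bG(\A_f)$ that splits over $\widetilde\bG(\Q)$. Then any arithmetic subgroup containing the image of $\widetilde\bG(\Q)\cap J$ is tame.
\end{prop}

\begin{proof}
Decompose the Eisenstein series under the characters of the finite kernel. This reduces us to the covers given by non-trivial elements of $\mathrm M(\emptyset)$, and we again verify the hypothesis of Lemma \ref{jensen}(ii). Finitely many local factors of $n(s)$ may be ignored.

For covers of $SL_2$, the Gindikin--Karpelevich formula \cite{Ga} gives $n(s)=L(ms,\omega)/L(ms+1,\omega)$, for a unitary Hecke character $\omega$ and some $m>0$. The poles of this function in a vertical strip are sparse.

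For $Spin(h)$, put $\bU^+=Spin(\mathsf H\perp h)$. The non-trivial double cover of $\bU^+(\A)$ is non-trivial at every prime. At a prime where both groups split they share a long root $SL_2$, which detects the cover. So this cover restricts to the non-trivial cover of $Spin(h)(\A)$.

The minimal Levi subgroups are related by $\bM^+=\beta'^\vee(\mathbb G_m)\times\bM$, where $\beta'$ is the root with exponent $(1,1)$. Let $Z$ consist of Steinberg's lifts of the elements $\beta'^\vee(t^2)$, $t\in\A^\times$. This is a central subgroup of the cover of $\bM^+(\A)$, and the lift lies in $\bM^+(\Q)$ when $t$ is rational. A rational number that is a square everywhere locally is a square. Therefore the compact automorphic quotient of the cover of $\bM$ embeds in that of $\bM^+$ taken modulo $Z$.

Given $\pi$ on the cover of $\bM$, we can thus find an automorphic representation $\Pi'$ of the cover of $\bM^+$, trivial on $Z$, whose functions, restricted to $\bM$, have non-zero projection to $\pi$. The unramified factors of $\Pi'$ along $\alpha$ are then those of $\pi$.

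Let $\Pi$ be the transform of $\Pi'$ under the Weyl element that changes the sign of $s_1$. This element takes $\beta'$ to $-\beta$, so $\Pi$ is trivial on the lifts of $\beta^\vee(t^2)$. By the Gindikin--Karpelevich formula its factor along $\beta$ is $\zeta(2z)/\zeta(2z+1)$, which has a pole at $z_0=1/2$. Now repeat the preceding proof with $\Pi$ in place of $\tau\otimes\tau\otimes\pi_1$. The operator $c_\alpha(s)$ in \eqref{fourth} is the one attached to $\Pi'$, so the conclusion is the same.
\end{proof}

\section{Lattices of rational rank one}

Let $(\bG_1,\bG_2)$ be an equivalent pair of $\Q$-simple groups of $\Q$-rank one. By Proposition \ref{boundary} we may assume that they share $P=MAN$ and $V$. Let $\Delta_0\subset\Delta$ be the diagram of $M$.

\begin{lemma}\label{cases}
Unless the groups are absolutely simple of type $F_4$, one of the following holds.
\begin{enumerate}
\item[(a)] The centre of $M$ is non-compact.
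\item[(b)] $G$ has a non-compact Cartan subgroup with no conjugate in $MA$.
\item[(c)] No non-trivial automorphism of $\Delta$ fixes $\Delta_0$ pointwise. Moreover, for at least one of the two rational structures, the adjoint group of $M$ has no $\Q$-simple factor that is compact over $\R$.
\item[(d)] Both groups are classical, $G$ is simple, and $M$ has a compact Cartan subgroup. Moreover $G$ has a compact Cartan subgroup or is $SO(2m+1,1)^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (a), (b) and (c) fail. We examine either $\bG_i$ by means of the tables in \cite{T}. Since (a) fails, $P$ is a maximal real parabolic subgroup. It is proper in each simple factor of $G$, so $G$ is simple.

If $G$ is complex, each of the two components of $\Delta$ has one vertex outside $\Delta_0$. Then (c) holds unless $\Delta_0$ is empty. In that case $\bG_i=R_{k/\Q}PGL_2$, which is as in (d). So let $\bG_i$ be absolutely simple.

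There are no forms of rank one of $G_2$, $E_7$ or $E_8$ over number fields. For $E_6$ and trialitarian $D_4$, the anisotropic kernel is $\Q$-simple, of type $A_5$, $D_4$ or $A_1^3$, and the first condition of (c) holds. The kernel is non-compact, since otherwise $G$ would have real rank one with an index that does not occur over $\R$. So (c) would hold.

In type $A_{2d-1}$ with only the middle vertex distinguished, (c) holds unless $d=2$. For $d=2$ the group belongs to a quadratic form in six variables, and we count it as type $D_3$. The other groups of type $A$ belong to hermitian forms $\mathsf H\perp h_0$ with $h_0\neq0$, over a division algebra of degree $d$ whose centre $k$ is quadratic. If $k$ is real, (a) holds. If $k$ is imaginary, then $G=PSU(p,q)$ has a Cartan subgroup of split rank one, while $MA$ has a factor $GL_d(\C)$. As (b) fails, $d=1$, and the group is as in (d).

In types $B$, $C$, $D$ the group is classical, and $G$ has a Cartan subgroup of split rank one. As (b) fails, $M$ has a compact Cartan subgroup. If $G$ has none, it is locally $SO(p,q)$ with $p,q$ odd. In that case $D=\Q$, since otherwise $M$ has a factor $SO(p-2,q-2)$. If $p,q\ge3$, Meyer's theorem forces $h_0$ to have signature $(2,2)$, and (c) holds.
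\end{proof}

\begin{thm}\label{rankone}
If {\rm(d)} is the only case that holds, assume that the lattices of both families are tame. Then $\bG_1$ and $\bG_2$ have the same local indices.
\end{thm}

Groups of type $F_4$ split at every prime, so there is nothing to prove for them. In case (c), apply Lemma \ref{aniso} to the adjoint group of $M$. This settles the matter on $\Delta_0$. The $*$-action on $\Delta$ is determined by its restriction to $\Delta_0$, and the other vertices are distinguished at every prime.

In the remaining cases, fix a prime $p$. By Lemma \ref{match} and symmetry, it suffices to prove:
\begin{quote}
$(*)$ Some element of full rank in a lattice of $\sF_1$, whose centralizer is maximally split over $\Q_p$, is conjugate over $\C$ to an element of a lattice of $\sF_2$.
\end{quote}

\subsection{Selberg trace formula}
For $y\in G$ of full rank, let $O_y(f)$ denote the orbital integral. Let $a_i(y)$ be the sum of $\vol(\Gamma_\gamma\backslash G_\gamma)$ over all $\Gamma\in\sF_i$ and all $\Gamma$-classes of elements $\gamma\in\Gamma$ conjugate to $y$ in $G$. Call $f\in C_c^\infty(G)$ \emph{admissible} if every integral element of its support has full rank.

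\begin{prop}\label{tf}
There are functions $\mu_\sigma$ and constants $e_{\sigma,\pi}$ such that, for admissible $f$,
\begin{multline}\label{diff}
\sum_{[y]}\bigl(a_1(y)-a_2(y)\bigr)O_y(f)\\
=\sum_{\sigma\subset V}\Bigl(\int_\R\mu_\sigma(\lambda)\tr\pi_{\sigma,\lambda}(f)\,d\lambda+\sum_{\pi\subset\pi_{\sigma,0}}e_{\sigma,\pi}\tr\pi(f)\Bigr).
\end{multline}
Here the terms for $\sigma$ and $w_0\sigma$ are taken together. If the lattices are tame, then $\int_Y^{Y+1}|\mu_\sigma|\ll_\sigma\log(2+|Y|)$.
\end{prop}

\begin{proof}
We use the trace formula in rank one; see \cite{A1}, and \cite{OW,Ho} for arbitrary lattices. The operator given by $f$ on the discrete spectrum is of trace class \cite{Mu}. The spectral side is its trace, plus the sum over the pairs $\{\sigma,w_0\sigma\}$ of
\[
\frac14\tr\bigl(c(0)I_0(f)\bigr)-\frac1{4\pi}\int_\R\tr\bigl(c(i\lambda)^{-1}c'(i\lambda)I_{i\lambda}(f)\bigr)\,d\lambda ,
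\]
the operators being restricted to the corresponding part of $\Ind V$. On the geometric side, every term other than those of the classes of full rank involves only values of $f$ at integral elements that are not of full rank. These terms vanish.

Subtract the formulas for the two families. The discrete traces cancel. The operators $c_1(0)$ and $c_2(0)$ commute with $G$, so they contribute combinations of characters of constituents of $\pi_{\sigma,0}$.

The unitary operator $u(s)=c_2(s)^{-1}c_1(s)$, for $s=i\lambda$, commutes with $I_s$. Since $\pi_{\sigma,\lambda}$ is generically irreducible, $u$ acts on $\Ind V(\sigma)$ through a matrix $u_\sigma(s)$ on the finite-dimensional multiplicity space. Now
\[
c_1^{-1}c_1'=u^{-1}(c_2^{-1}c_2')u+u^{-1}u'.
\]
So the two integrands differ by $\tr(u_\sigma^{-1}u_\sigma')\tr\pi_{\sigma,\lambda}(f)$, which gives \eqref{diff}. The last assertion follows from $\|u'\|\le\|c_1'\|+\|c_2'\|$, applied on one isotypic subspace for the maximal compact subgroup.
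\end{proof}

Let $H$ be a Cartan subgroup of $G$, and put $\delta_G(h)=|\det(1-\Ad h)_{\mathfrak g/\mathfrak h}|^{1/2}$. Let $u$ be a smooth function of compact support on the strongly regular set of $H$. Pushing forward under conjugation gives $f\in C_c^\infty(G)$, supported on conjugates of the support of $u$, with
\begin{equation}\label{push}
\delta_G(y)O_y(f)=\sum_{h\in H,\ h\sim y}u(h),\qquad \tr\pi(f)=\int_Hu\,\delta_G\,\Theta_\pi .
\end{equation}
Here $\Theta_\pi$ is the character of $\pi$. For induced representations one has \cite{Hi}
\begin{equation}\label{induced}
(\delta_G\Theta_{\pi_{\sigma,\lambda}})(h)=\sum_x(\delta_M\Theta_{\sigma\otimes e^{i\lambda}})(xhx^{-1}),
\end{equation}
where $x$ runs over the finite set $MA\backslash\{x\in G:xHx^{-1}\subset MA\}$.

\subsection{Proof of $(*)$ in cases (a) and (b)}
In case (b) let $H$ be the given Cartan subgroup, so that the sum \eqref{induced} is empty. Put $k=0$ and $F=\Q$.

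In case (a) let $H$ be any non-compact Cartan subgroup. By Dirichlet's theorem, the central torus of $M$ contains an element $z$ of infinite order lying in all boundary lattices of $\sF_1$. It acts trivially on $V$. Let $z_1,\dots,z_k\in H$ be the elements $x^{-1}zx$, with $x$ as in \eqref{induced}. Their hyperbolic parts are non-trivial. After inverting some of them, we may assume that one linear form is positive on the logarithms of all these parts. Then $z_J=\prod_{j\in J}z_j$ has infinite order whenever $J\ne\emptyset$. Let $F$ be generated by the eigenvalues of $\Ad z$.

By Lemma \ref{generic}, after conjugating $H$, there is an element $\gamma\in H$ of full rank in a lattice of $\sF_1$ whose centralizer is generic over $F$ and maximally split at $p$. A non-trivial character never takes a value in $F$ at $\gamma$, since it is not fixed by $W$. In particular every $\gamma z_J$ is strongly regular.

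We claim that $\gamma z_J$ is not integral for $J\neq\emptyset$. Suppose it is, and let $\beta$ be a root. Apply to $\beta(\gamma z_J)$ an automorphism over $F$ that acts as the reflection in $\beta$. The result $\beta(\gamma)^{-1}\beta(z_J)$ must equal $\beta'(\gamma z_J)$, where $\beta'$ is a root or zero. Thus $(\beta+\beta')(\gamma)\in F$, so $\beta'=-\beta$ and $\beta(z_J)^2=1$. As this holds for all roots, $z_J^2=1$, a contradiction.

Let $X\in\mathfrak h_\C$ be conjugate to a generator of $\fa$, and put $\partial=\prod_{w\in W}\partial_{wX}$. Choose $u_0$ supported close to $\gamma$ with $\partial u_0(\gamma)\ne0$, and set
\[
u(h)=\sum_{J\subset\{1,\dots,k\}}(-1)^{|J|}(\partial u_0)(hz_J^{-1}).
\]
The integral elements of $H$ form a closed discrete set. So we may assume that $\gamma$ is the only one in the support of $u$, and that $u(\gamma)\neq0$. The associated function $f$ is admissible.

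Each term of \eqref{induced} is invariant under translation by one of the $z_j$. Hence $\tr\pi_{\sigma,\lambda}(f)=0$ for all $\sigma\subset V$ and all $\lambda$. If $\pi\subset\pi_{\sigma,0}$, its infinitesimal character vanishes on some $wX$. Harish-Chandra's differential equations then give $\partial(\delta_G\Theta_\pi)=0$ on the regular set, so $\tr\pi(f)=0$. Now \eqref{diff} yields $a_2(\gamma)=a_1(\gamma)>0$, which proves $(*)$.\qed

\subsection{Proof of $(*)$ in case (d)}\label{sec:d}
Let $B$ be a compact Cartan subgroup of $M^\circ$, put $H=BA$, and let $W_M$ be the absolute Weyl group of $M$. Let $\chi=\det\Ad|_{\mathfrak n}$, and write $A=\{a_t=\exp tX\}$ with $\chi(a_t)=e^{2t}$. The function $\delta=\delta_G/\delta_M$ satisfies $\delta(ba_t)\asymp e^t$ for large $t$. For $h\in H$ of full rank put
\[
e(h)=\bigl(a_1(h)-a_2(h)\bigr)/\delta(h),
\]
and put $e(h)=0$ otherwise. Throughout, $L$ is a large real number.

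Let $f_M\in C_c^\infty(M^\circ)$ be an Euler--Poincar\'e function \cite{Lab}. Its regular orbital integrals equal a positive constant on elliptic elements and vanish on the others. Let $\kappa$ be a $W_M$-invariant trigonometric polynomial on $B$, extended to $M^\circ$ as a combination of finite-dimensional characters, and let $g\in C_c^\infty(L-1,L+1)$.

The conjugation map $G\times MA\to G$ is a submersion over the support of $f_M(m)\kappa(m)g(t)\delta(ma_t)$. Multiply this function by a bump function on $G$ and push it forward. We obtain $f=f_{\kappa,g}\in C_c^\infty(G)$ which, suitably scaled, satisfies \eqref{push} with
\[
u(ba_t)=\delta_M(b)\kappa(b)g(t).
\]

\begin{lemma}\label{small}
If $f_{\kappa,g}$ is admissible, then
\[
\Bigl|\sum_{ba_t\in H}e(ba_t)\kappa(b)g(t)\Bigr|\ll_\kappa\int_\R|\hat g(\lambda)|\log(2+|\lambda|)\,d\lambda+e^{C_\kappa L}\|g\|_1 .
\]
\end{lemma}

\begin{proof}
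The sum is the left side of \eqref{diff}. By Weyl's character formula, $\delta_M\kappa$ is locally, on the regular set of $B$, a combination of exponentials $e^\nu$. The $\nu$ lie in a finite set $\mathcal N=-\mathcal N$ of weights that are regular for $M$.

By \eqref{induced},
\[
\tr\pi_{\sigma,\lambda}(f)=\theta_\sigma\hat g(\lambda)+\theta_{w_0\sigma}\hat g(-\lambda),\qquad\theta_\sigma=\int_B\delta_M^2\kappa\,\Theta_\sigma .
\]
Here $\theta_\sigma=0$ unless the infinitesimal character of $\sigma$ lies in $\mathcal N$, so only finitely many $\sigma$ contribute to the integrals in \eqref{diff}. As $g$ is supported in an interval of length $2$, we have $|\hat g|\le|\hat g|*\eta_0$ for a fixed rapidly decreasing $\eta_0$. The bound for $\mu_\sigma$ now gives the first term.

Only finitely many $\pi\subset\pi_{\sigma,0}$ contribute as well. For $SO(2m+1,1)^\circ$ this is clear, because $\pi_{\sigma,0}$ is irreducible. Otherwise $H$ is not fundamental, so $X$ is a multiple of a real coroot.

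Suppose that an element of the centre of the enveloping algebra has Harish-Chandra image vanishing on $W(\mathcal N+\fa_\C^*)$. It then takes $f$ to a function whose regular orbital integrals vanish. So $\tr\pi(f)\neq0$ forces $\pi$ to have infinitesimal character $\nu+s\chi$, with $\nu\in\mathcal N$ and $s\in\C$. As $\pi\subset\pi_{\sigma,0}$, this vanishes on some $wX$. If $\chi(wX)=0$, then $wX$ is a multiple of a coroot of $M$, and $\nu(wX)\ne0$. Hence $\chi(wX)\ne0$, and $s$ is determined by $\nu$ and $w$. This leaves finitely many infinitesimal characters, hence finitely many $\sigma$ and $\pi$.

For each of them, $\delta_G\Theta_\pi$ is an exponential polynomial on each component of the regular set of $H$. This gives the second term.
\end{proof}

Take an arithmetic subgroup of the simply connected cover of $\bG_1$ that maps into some $\Gamma\in\sF_1$. By strong approximation its closure is open in any finite product of local groups. The regular elements whose centralizers have prescribed local types form an open set that meets every neighbourhood of the identity. So Lemma \ref{generic} gives a coset of a subgroup of finite index, all of whose elements are regular, with centralizers that are generic and maximally split at $p$. Let $\gamma_0\Gamma'\subset\Gamma$ be its image.

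Let $\Xi$ be the set of sums of at most $\dim N$ roots of $H$. Choose $b_0\in B$ and a compact neighbourhood $B_0$ of it in $B$, on which no non-zero character in $\Xi-\Xi$ that is trivial on $A$ takes the value $1$. In particular $b_0$ is regular in $M$. Define
\begin{align*}
\sX&=\{ba_t:\ b\in B_0,\ |t-L|<\tfrac12,\ ba_t\text{ is conjugate in $G$ into }\gamma_0\Gamma'\},\\
\sT&=\{t:\ ba_t\in\sX\text{ for some }b\}.
\end{align*}
The elements of $\sX$ have full rank. The next lemma says that many classes share few lengths.

\begin{lemma}\label{count}
We have $|\sT|\ll e^L$ and $\sum_{h\in\sX}a_1(h)\gg e^{2L}$.
\end{lemma}

\begin{proof}
The number $t$ is determined by the values of the fundamental characters at a lift of the corresponding element of $\gamma_0\Gamma'$. These values are algebraic integers, permuted by the Galois group through the $*$-action. The one of highest weight $\omega$ is $O(e^{L\omega(X)})$. Since $\sum_\omega\omega(X)=\frac12\chi(X)=1$, there are $O(e^L)$ possibilities.

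For the second bound, put $y_L=b_0a_L$. We claim that, for a small fixed neighbourhood $U$ of $1$, every $y\in Uy_LU$ is conjugate by a bounded element to some $ba_t$ with $b\in B_0$ and $|t-L|<\frac12$.

Indeed, $y$ maps a small closed ball about the base point of $G/P$ into itself, so it has a fixed point there. After a small conjugation, $y=u_1y_Lu_2\in P$ with $u_1,u_2$ small. Move the component of $u_2$ in the opposite unipotent radical across $y_L$, which shrinks it. One more small conjugation gives $y=nma_t$, with $n\in N$ small, $m$ close to $b_0$ and $t$ close to $L$. As $(ma_t)^{-1}$ contracts $N$, the contraction principle removes $n$ by a small conjugation in $N$. Finally $m$ is conjugate into $B_0$ by a small element, since $b_0$ is regular. This proves the claim.

Take a small neighbourhood $U_1$ of $1$ with $U_1^{-1}U_1\subset U$. By the Howe--Moore theorem,
\[
\sum_{\gamma\in\gamma_0\Gamma'}\vol(\gamma U_1\cap U_1y_L)
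\]
has a positive limit as $L\to\infty$. Each term is at most $\vol(U\cap y_L^{-1}Uy_L)\ll e^{-2L}$. So $\gg e^{2L}$ elements $\gamma$ of the coset lie in $U_1y_LU_1^{-1}$, and for these $x^{-1}\gamma x\in Uy_LU$ for all $x\in U_1$.

Now sum the indicator function of $Uy_LU$ at $x^{-1}\gamma x$ over the elements $\gamma$ that are conjugate in $\Gamma$ into the coset, and integrate over $x\in\Gamma\backslash G$. The result is $\gg e^{2L}$. By the claim, the orbital integrals of this function are bounded. Unfolding therefore shows that the result is $\ll\sum_{h\in\sX}a_1(h)$.
\end{proof}

\begin{lemma}\label{sep}
Let $h=ba_t\in\sX$. Every integral element $ma_t$ with $m\in M^\circ$ has full rank. The set $B_t=\{b'\in B:b'a_t\text{ is integral}\}$ has bounded cardinality, and its points other than $b$ are bounded away from $b$, uniformly in $h$ and $L$.
\end{lemma}

\begin{proof}
By genericity, the numbers $(w\chi)(h)$, $w\in W$, are Galois conjugates of $e^{2t}$. They generate a group of rank $\ell$, since $W\chi$ spans the rational character space. If $ma_t$ is integral, then $e^{2t}$, and hence each of its conjugates, is a product of $\dim N$ eigenvalues of $\Ad(ma_t)$. So $ma_t$ has full rank.

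For integral $h'=b'a_t$ we thus have $(w\chi)(h)=\chi_w(h')$ for certain $\chi_w\in\Xi$. The $\chi_w$ must span the rational character space. Each of the finitely many possible families $(\chi_w)$ therefore leaves boundedly many choices for $h'$.

If $\chi_w=w\chi$ for all $w$, then $b'b^{-1}$ lies in a fixed finite group. Otherwise, for some $w$ the character $w\chi-\chi_w$ is non-zero, and $\chi_w(b'b^{-1})=(w\chi-\chi_w)(h)$. The left side has modulus one, so this character is trivial on $A$. By the choice of $B_0$, its value is bounded away from $1$.
\end{proof}

We can now finish the proof. Consider the integral elements $ma_t$ with $m$ in the support of $f_M$ and $|t-L|\le1$. The numbers $e^{2t}$ are algebraic integers of bounded degree, with all conjugates of size at most $e^{O(L)}$. By Liouville's inequality, distinct values of $t$ differ by more than $\epsilon=e^{-CL}$, for any sufficiently large constant $C$.

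Fix a smooth function $\eta$ supported in $[-\frac13,\frac13]$ with $\eta(0)=1$. For arbitrary numbers $\zeta_{t'}$ of modulus one, put
\[
g(t)=\sum_{t'\in\sT}\zeta_{t'}\,\eta\bigl((t-t')/\epsilon\bigr).
\]
By Lemma \ref{sep}, $f_{\kappa,g}$ is admissible. We have $\|g\|_1\ll\epsilon|\sT|$. The Cauchy--Schwarz inequality and Plancherel's theorem give
\[
\Bigl(\int|\hat g|\log(2+|\lambda|)\,d\lambda\Bigr)^2\ll\int\frac{\log^2(2+|\lambda|)}{1+\epsilon^2\lambda^2}\,d\lambda\cdot\bigl(\|g\|_2^2+\epsilon^2\|g'\|_2^2\bigr)\ll L^2|\sT| .
\]
Take $C$ large in terms of $\kappa$, and choose the $\zeta_{t'}$ to remove the phases. Lemmas \ref{small} and \ref{count} then yield
\begin{equation}\label{upper}
\sum_{t\in\sT}\Bigl|\sum_{b\in B_t}e(ba_t)\kappa(b)\Bigr|\ll_\kappa Le^{L/2}.
\end{equation}

Embed $B$ in a Euclidean space by a basis of its characters. For $h=ba_t\in\sX$, take the trigonometric polynomial
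\[
x\longmapsto\prod_{b'\in B_t,\ b'\ne b}\frac{\|x-b'\|^2}{\|b-b'\|^2}
\]
and sum its translates by $W_M$. On the $W_M$-stable set $B_t$, this sum is the indicator function of $W_Mb$. By Lemma \ref{sep}, it lies in a bounded subset of a fixed finite-dimensional space of functions $\kappa$. Applying \eqref{upper} to a basis of this space, we obtain
\[
\sum_{h\in\sX}\Bigl|\sum_{h'\in W_Mh}e(h')\Bigr|\ll Le^{L/2}.
\]
If $(*)$ were false, $a_2$ would vanish at all the points $h'$. By Lemma \ref{count} the left side would then be $\gg e^{-L}\sum_{h\in\sX}a_1(h)\gg e^L$. This contradiction proves $(*)$, and with it Theorem \ref{rankone}.\qed

\section{Proof of Theorem \ref{main}}\label{sec:proof}

In view of \cite{BPR}, we may assume that $\sG_1$ is isotropic. The map $\phi$ induces isomorphisms of the real and $p$-adic Lie algebras. The simple ideals of these algebras correspond to the places, and their centroids are the completions. So $\phi$ gives a bijection $v\mapsto v'$ from $S_1$ to $S_2$, isomorphisms $\theta_v:K_{1,v}\to K_{2,v'}$, and $\theta_v$-semilinear isomorphisms of the adjoint groups. This proves Part (1). Taking the vectors fixed by the finite centre and inducing, we may assume that both $\sG_i$ are adjoint. We identify the two ambient groups, and write $\sG_S$ for both.

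Let $G$ be the identity component of $\sG_S$. The vectors of $L^2(\Gamma_i\backslash\sG_S)$ fixed by a compact open subgroup of the non-archimedean part form a finite sum of $L^2$-spaces of arithmetic lattices in $G$. For $i=1$ this sum has continuous spectrum, so $\sG_2$ is isotropic as well. Thus each $S_i$ contains all archimedean places, and the groups $\bG_i=R_{K_i/\Q}\sG_i$ form an equivalent pair. They have the same $\Q$-rank by Proposition \ref{boundary}.

The components of $\Delta$ correspond to the complex embeddings of $K_i$. So equality of the $*$-actions provides an identification of $K_1$ with $K_2$.

\begin{thm}\label{indices}
The groups $\bG_1$ and $\bG_2$ have the same local indices, and the resulting identification of the fields takes $S_1$ to $S_2$.
\end{thm}

\begin{proof}[Proof when $S_1$ contains a finite place]
Let $v\in S_1$ lie over $p$. By Lemma \ref{generic}, choose $\gamma\in\Gamma_1$ of full rank whose centralizer $T$ is anisotropic at $v$. We may also require $T$ to be maximally split at any one given place outside $S_1$. We show that $\gamma$ is conjugate in $\sG_S$ to an element of $\Gamma_2$.

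Regard the Lie algebra of $\sG_1(K_{1,v})$ as a $\Q_p$-algebra, with Killing form $\langle\,,\rangle$ and a lattice $\mathfrak l$. Fix a regular element $\xi$ in the Lie algebra of $T$, and a non-trivial character $\psi$ of $\Q_p$. For large $n$, the set $J_n=\exp(p^{2n}\mathfrak l)$ is a group, and
\[
\psi_n(\exp X)=\psi(p^{-3n}\langle\xi,X\rangle)
\]
is a character of it. Define $f_v(\gamma j)=\psi_n(j)$ for $j\in J_n$, and $f_v=0$ outside $\gamma J_n$.

Let $N$ be the unipotent radical of a proper parabolic subgroup with Lie algebra $\mathfrak p$. If $\psi_n$ were trivial on $J_n\cap N$, then $\xi$ would lie within $O(p^{-n})$ of $\mathfrak p$. For large $n$ this is impossible, since the regular elliptic set is open. Hence $\int_Nf_v(xuy)\,du=0$ for all $x$, $y$ and $N$.

The tangent space at $\gamma$ to its conjugacy class is orthogonal to $\xi$. So $\langle\xi,X\rangle=O(|X|^2)$ when $\gamma\exp X$ lies in this class. For large $n$, therefore, $f_v$ takes only the values $0$ and $1$ on the class.

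Let $f$ be the product of $f_v$ with non-negative bump functions about $\gamma$ at the other places. The $S_i$-integers are discrete in $\prod_{u\in S_i}K_{i,u}$, and the elements with the same adjoint characteristic polynomials as $\gamma$ form finitely many closed classes. So, if the support of $f$ is small, each element of it that is conjugate into $\Gamma_1\cup\Gamma_2$ is conjugate to $\gamma$.

The operator given by $f$ has cuspidal image for both lattices. Hence it is of trace class, with trace
\[
\int_{\Gamma_i\backslash\sG_S}\ \sum_{\gamma'\in\Gamma_i}f(x^{-1}\gamma'x)\,dx .
\]
For $i=1$ the integrand is non-negative, and positive near $x=1$. The two traces are equal, so some $\gamma_2\in\Gamma_2$ is conjugate to $\gamma$.

By Lemma \ref{match} the $*$-actions coincide. This identifies both fields with one field $K$, over which $\gamma$ and $\gamma_2$ have the same adjoint characteristic polynomial. Its coefficients generate $K$, because $\gamma$ has full rank. Each $\theta_u$, $u\in S_1$, fixes these coefficients, so it is the identity on $K$. Thus $u'=u$ and $S_1=S_2$.

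Up to an inner automorphism, the local isomorphism at $u\in S_1$ takes $\gamma$ to $\gamma_2$. So it restricts to the isomorphism of tori in Lemma \ref{match}, and induces the identity of the diagram. Hence the distinguished vertices agree at the places of $S_1$. At the other places they agree by Lemma \ref{match} and symmetry.
\end{proof}

\begin{proof}[Proof when $S_1$ is archimedean]
In this case each $S_i$ is the set of all archimedean places. Arrange the groups as in Proposition \ref{boundary}. For a simple rational root $\alpha$, let $\bG_{i,\alpha}$ be the isotropic simple factor of the adjoint group of the corresponding Levi subgroup. Over $\C$ it is the product of the factors on which $\fa_0$ acts non-trivially. So $(\bG_{1,\alpha},\bG_{2,\alpha})$ is an equivalent pair of $\Q$-rank one.

The diagrams of these pairs cover $\Delta$. Their $*$-actions and distinguished vertices are obtained from those of $\Delta$ by restriction. It therefore suffices to apply Theorem \ref{rankone} to each pair, and it remains to check tameness in case (d).

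In that case $\bG_{i,\alpha}(\R)^\circ$ is simple, so $K_i$ is $\Q$ or imaginary quadratic. If $\Gamma_i$ is a congruence subgroup, so are the lattices it gives in $\bG_{i,\alpha}$, and Proposition \ref{cong} applies.

Otherwise, by H4, the real rank is at least two. As $\sG_i$ is isotropic, the congruence kernel of its simply connected cover is then central, finite and dual to $\mathrm M(S_i)$; see \cite{Ra} and \cite[\S3]{PR3}. So every arithmetic subgroup is cut out by a compact open subgroup of a finite central extension of the finite adelic group. This property passes to the lattices in $\bG_{i,\alpha}$. Since $\mathrm M(S_i)$ is non-trivial, $G$ is either complex or locally one of $SL_n(\HH)$, $E_{6(-26)}$, $Sp(a,b)$. These three families are the only absolutely simple real forms of higher rank whose simply connected algebraic group is topologically simply connected.

If $G$ is complex, case (d) means that $\bG_{i,\alpha}=R_{k/\Q}PGL_2$. For $SL_n(\HH)$ and $E_{6(-26)}$, the only factors of Levi subgroups allowed by (d) are $SO(5,1)$ and $SO(9,1)$, whose isotropic $\Q$-forms belong to quadratic forms. Proposition \ref{cover} applies in all these cases.

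For $Sp(a,b)$ with $a,b\ge2$, each $\sG_i$ belongs to a hermitian form of Witt index $\min(a,b)$ over a definite quaternion algebra $D_i$. The $*$-action is trivial, and $\Delta_p(\bG_i)$ depends only on whether $D_i$ splits at $p$. So we need only the factor $\bG_{i,\alpha}=PGL_2(D_i)$. It is a form of $SO(5,1)$, and Proposition \ref{cover} applies to it.
\end{proof}

Parts (2) and (3) of Theorem \ref{main} are now proved.

\begin{proof}[Proof of Parts (4) and (5)]
By Theorem \ref{indices}, $\sG_1$ and $\sG_2$ are inner twists of one quasi-split adjoint $K$-group $\sG^*$. Choose the twists compatibly with the identification of the diagrams, and let $\xi_i\in H^1(K,\sG^*)$ be their classes. These classes agree at the archimedean places, where the groups are identified.

At a finite place $v$, the set $H^1(K_v,\sG^*)$ is in bijection with $H^2(K_v,Z)$, where $Z$ is the centre of the simply connected cover \cite[Chapter 6]{PlR}. A class is trivial exactly when all vertices are distinguished. For the types in Part (4), this set has at most two elements, except when $\sG^*$ is split of type $D_{2n}$ at $v$. In that case the three non-trivial classes have the distinguished sets
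\[
\{1,2,\dots,2n-2\},\quad\{2,4,\dots,2n-2,2n-1\},\quad\{2,4,\dots,2n-2,2n\},
\]
which are distinct. So $\xi_1$ and $\xi_2$ agree at every place. The Hasse principle for adjoint groups \cite[Theorem 6.22]{PlR} gives $\xi_1=\xi_2$. As $S_1=S_2$, Part (4) follows.

For an arbitrary type, $\Gamma_1$ determines $K$, $S_2$ and $\sG^*$. The class $\xi_2$ is trivial outside the finite set of places where $\sG_1$ is not quasi-split. The local cohomology sets are finite, so the Hasse principle leaves finitely many choices for $\xi_2$. This proves Part (5).
\end{proof}

\begin{rmk}
We have not been able to remove H4. It is used only to obtain \eqref{tame} for non-uniform lattices in $SO(n,1)$ with $n\ge3$, and in $SU(n,1)$ and $Sp(n,1)$ with $n\ge2$. The theorem holds for any two tame arithmetic lattices in these groups. We do not know whether it holds for all non-congruence ones.
\end{rmk}

\end{document}
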